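# Norm discontinuity and the $L^1$-spectrum of arbitrary Ornstein–Uhlenbeck semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be the transition semigroup of $dX=AX\,dt+B\,dW$ on a Banach space, acting on $L^1$ of its Gaussian invariant measure $\mu_\infty$, and let $L$ be its generator. With no further assumption, we compute $\|\int P(t)\,\nu(dt)\|$ for every finite measure $\nu$, and we determine $\sigma(L)$. If $e^{tA}B=0$ for some $t$, then $\sigma(L)=\{0\}$. In all other cases $\|P(t)-P(s)\|=2$ for $t\ne s$, and $\sigma(L)$ is the closed left half-plane. This answers questions of van Neerven–Priola and Kozhan. We also give a necessary condition and a sufficient condition for the existence of nonzero eigenvalues. The two coincide when $P$ converges exponentially fast to equilibrium in $L^2$.

## 1. Introduction

### Setting

Let $A$ generate a $C_0$-semigroup $S$ on a real Banach space $E$. Let $B$ be a bounded operator from a real Hilbert space $U$ into $E$. As in [NP], we assume that for $0\le t\le\infty$ there is a centred Gaussian Radon measure $\mu_t$ on $E$ with covariance
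$$\langle Q_tx^*,x^*\rangle=\int_0^t\|B^*S^*(s)x^*\|_U^2\,ds .$$
The measure $\mu=\mu_\infty$ may be degenerate. It is invariant for the Ornstein–Uhlenbeck semigroup
$$P(t)f(x)=\int_E f(S(t)x+y)\,\mu_t(dy).$$
This is a $C_0$-semigroup of contractions on the complex space $L^1=L^1(E,\mu)$. We denote its generator by $L$. We write $\sigma_p$ and $\sigma_{ap}$ for the point and approximate point spectrum, and put $\mathbb C_-=\{\operatorname{Re}\lambda<0\}$.

### Previous results

For nondegenerate $\mu$ the following is known.

* Metafune, Pallara and Priola [MPP] proved for $E=\mathbb R^d$ that $\sigma(L)=\overline{\mathbb C_-}$ and $\mathbb C_-\subset\sigma_p(L)$.
* Van Neerven and Priola [NP] proved the same when $S$ is eventually compact and $\sigma(A)\neq\emptyset$. Their main theorem states that under these assumptions $\|P(t)-P(s)\|=2$ for all $t\neq s$. They raised the problem of determining the spectrum in infinite dimensions in general.
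* Chojnowska-Michalik [Ch] obtained $\sigma(L)=\overline{\mathbb C_-}$ under an eigenvalue assumption on the drift in the Cameron–Martin space (we rely on the accounts in [NP, Ko]).
* Kozhan [Ko] proved $\sigma(L)=\overline{\mathbb C_-}$ and $\mathbb C_-\subset\sigma_p(L)$ whenever $A^*$ has an eigenvalue, and deduced that $P$ is then norm discontinuous. He left the case $\sigma_p(A^*)=\emptyset$ as an open question. This is the strongest spectral result we know of.

The proofs in [NP] and [Ko] reduce to a finite-dimensional Ornstein–Uhlenbeck process. In general no such reduction is available.

### New results

Put
$$\tau=\inf\{t\ge0:\ S(t)B=0\}\in[0,\infty],\qquad \inf\emptyset=\infty .$$

**Theorem A.** *For every finite complex Borel measure $\nu$ on $[0,\infty)$,*
$$\Big\|\int P(t)\,\nu(dt)\Big\|_{\mathscr L(L^1)}=|\nu|\big([0,\tau)\big)+\big|\nu\big([\tau,\infty)\big)\big| .$$
*In particular, for $0\le s<t$,*
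$$\|P(t)-P(s)\|_{\mathscr L(L^1)}=\begin{cases}2,& S(s)B\ne0,\\ 0,& S(s)B=0.\end{cases}$$

**Theorem B.** *If $\tau<\infty$, then $\sigma(L)=\{0\}$. If $\tau=\infty$, then $\sigma(L)=\sigma_{ap}(L)=\overline{\mathbb C_-}$.*

If $\mu$ is nondegenerate, then $\tau<\infty$ exactly when $S$ is nilpotent, and this forces $\sigma(A)=\emptyset$. So compactness can be dropped from the main theorem of [NP], and the condition $\sigma(A)\ne\emptyset$ can be replaced by a necessary and sufficient one.

The assertion $\mathbb C_-\subset\sigma_p(L)$ does not hold in this generality. To describe the eigenvalues, let $H$ be the closure of $E^*$ in the real space $L^2(\mu)$. Write $|\cdot|$ for its norm and $\iota:E^*\to H$ for the canonical map. The formula
$$T(t)\,\iota x^*=\iota S^*(t)x^*$$
defines a contraction semigroup on $H$, whose generator we call $G$. A *complete orbit* is a map $h:\mathbb R\to H$ with $T(s)h(t)=h(t+s)$ for all $s\ge0$ and $t\in\mathbb R$.

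**Theorem C.** *One always has $\{0\}\subset\sigma_p(L)\subset\mathbb C_-\cup\{0\}$.*

1. *If there is no nonzero complete orbit, then $\sigma_p(L)=\{0\}$.*
2. *If some nonzero complete orbit satisfies $|h(t)|=O(t^{-1/2})$ as $t\to+\infty$, then $\sigma_p(L)=\mathbb C_-\cup\{0\}$.*
3. *If $Q_\infty\le CQ_{t_0}$ for some finite $C$ and $t_0$, or equivalently if $T$ is exponentially stable, then one of these two cases occurs.*

The rate $t^{-1/2}$ is optimal (Example 2). We do not claim a necessary and sufficient condition for eigenvalues outside the setting of part 3.

**Corollary D.** *Let $B\neq0$. Then $\sigma_p(L)=\mathbb C_-\cup\{0\}$ in each of the following cases:*

1. *$G$ has an eigenvalue;*
2. *$S$ is a bounded analytic semigroup;*
3. *$P$ is bounded analytic on $L^2(\mu)$, for instance symmetric.*

The first case contains Kozhan's theorem. The other two need neither eigenvalues of the drift nor a spectral gap.

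We use the description of $P$ as a second quantization [CG, vN]. Moving test functions to infinity is in the spirit of Davies and Simon [DS], whose method is also used in [NP]. Section 5.1 is inspired by the theory of evolution semigroups [CL]. For the classical finite-dimensional symmetric operator, Theorem A is related to the $L^1$ multiplier theorem in [HMM].

## 2. Gaussian preliminaries

Unless indicated otherwise, $\|\cdot\|$ denotes the $L^1$ norm, an operator norm, or the total variation norm.

### The semigroup $T$

For $x^*\in E^*$,
$$|\iota S^*(t)x^*|^2=\int_t^\infty\|B^*S^*(s)x^*\|_U^2\,ds=|\iota x^*|^2-\langle Q_tx^*,x^*\rangle. \tag{2.1}$$
Hence $T(t)$ is a well-defined contraction, and
$$T(t)a\to0\quad(t\to\infty)\qquad\text{for all }a\in H. \tag{2.2}$$
Strong continuity follows from dominated convergence, since $\int\|x\|_E^2\,d\mu<\infty$.

By (2.1) and the strong continuity of $S$,
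$$T(t)=0\iff S(t)B=0\iff t\ge\tau .$$
If $\mu$ is nondegenerate, then $\iota$ is injective, and these conditions are equivalent to $S(t)=0$. Formula (2.1) also shows that $\|T(t_0)\|<1$ if and only if $Q_\infty\le CQ_{t_0}$ for some $C$.

If $T(s)a=T(t)a$ with $s<t$, then $T(s)a$ is fixed by $T(t-s)$, so it vanishes by (2.2). Thus *every orbit is injective until it reaches $0$*.

### Exponentials

When $a\in H$ is regarded as a random variable on $(E,\mu)$, we denote it by $\phi_a$. These variables are jointly centred Gaussian, with covariance $\langle a,b\rangle$. Extend $\phi$ and $T(t)$ linearly to the complexification $H_{\mathbb C}$, and extend the inner product bilinearly. Put
$$\mathcal E_z=\exp\big(\phi_z-\tfrac12\langle z,z\rangle\big),\qquad z\in H_{\mathbb C}.$$
We have $\int\mathcal E_z\mathcal E_{z'}\,d\mu=e^{\langle z,z'\rangle}$. So $z\mapsto\mathcal E_z$ is continuous into $L^2(\mu)$, and hence into $L^1$. Moreover,
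$$P(t)\mathcal E_z=\mathcal E_{T(t)z}. \tag{2.3}$$
For $z\in\iota E^*+i\,\iota E^*$ this follows from the definition of $P$ and (2.1). The general case follows by continuity.

For $a\in H$, the function $\mathcal E_a$ is a probability density. The Cameron–Martin formula says:

**(CM)** Under $\mathcal E_a\,d\mu$, the family $(\phi_k)_{k\in H}$ has the law that $(\phi_k+\langle a,k\rangle)_{k\in H}$ has under $\mu$.

Let $\gamma$ be the standard Gaussian density on $\mathbb R$. For $a,b\in H$ and $s\in\mathbb R$,
$$\mathcal E_{a+sb}=\mathcal E_a\exp\big(s(\phi_b-\langle a,b\rangle)-\tfrac12s^2|b|^2\big).$$
Hence (CM) gives, for every finite complex measure $\kappa$ on $\mathbb R$,
$$\Big\|\int\mathcal E_{a+sb}\,\kappa(ds)\Big\|=\Big\|\int\gamma(\,\cdot-s|b|)\,\kappa(ds)\Big\|_{L^1(\mathbb R)}. \tag{2.4}$$

### A Fourier transform

For $f\in L^1$ and $k\in H$ put
$$\mathcal Ff(k)=e^{|k|^2/2}\int fe^{i\phi_k}\,d\mu .$$
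The map $\mathcal F$ is injective, because a Radon measure is determined by its characteristic functional. By the Hahn–Banach theorem, the $\mathcal E_z$ therefore span a dense subspace of $L^1$. Since $\mathcal F\mathcal E_z(k)=e^{i\langle z,k\rangle}$, (2.3) yields
$$\mathcal F(P(t)f)(k)=\mathcal Ff(T(t)^*k). \tag{2.5}$$
The function $\mathcal Ff$ is uniformly continuous on bounded subsets of $H$, because $\int|f|\,|e^{i\phi_k}-1|\,d\mu\to0$ as $|k|\to0$.

By density, (2.2) and (2.3),
$$P(t)f\to\int f\,d\mu\quad(t\to\infty),\qquad\text{and}\qquad P(t)f=\int f\,d\mu\quad\text{for }t\ge\tau. \tag{2.6}$$

### Test functions

The space $H$ is separable because $\mu$ is Radon. Fix an orthonormal basis $(e_n)$, and put $\pi_na=(\langle a,e_1\rangle,\dots,\langle a,e_n\rangle)$. A *cylinder function* on $H$ is a function $\varphi=\varphi_0\circ\pi_n$ with $\varphi_0\in C_b(\mathbb R^n)$. For $r>0$ define a function on $E$ by
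$$\varphi^{[r]}=\varphi_0(\phi_{e_1}/r,\dots,\phi_{e_n}/r).$$
Let $Z_n$ be a standard Gaussian vector in $\mathbb R^n$. By (CM),
$$\int\varphi^{[r]}\mathcal E_{ra}\,d\mu=\mathbb E\,\varphi_0(\pi_na+Z_n/r)\longrightarrow\varphi(a)\qquad(r\to\infty). \tag{2.7}$$

We use two standard facts.

* The $\pi_n$ generate the Borel $\sigma$-algebra of $H$. Hence every finite complex measure $m$ on $H$ satisfies $\|m\|=\sup|\int\varphi\,dm|$, where the supremum runs over cylinder functions with $|\varphi|\le1$.
* Finitely many disjoint compact subsets of $H$ have disjoint images under $\pi_n$ for $n$ large.

Since $\|\mathcal E_a\|=1$, the first fact and (2.7) give
$$\lim_{r\to\infty}\Big\|\int_H\mathcal E_{ra}\,m(da)\Big\|=\|m\|. \tag{2.8}$$

## 3. Proof of Theorem A

The inequality "$\le$" follows from contractivity and (2.6). If $\tau=0$, equality is clear from (2.6).

Otherwise let $0\le M<\tau$, and choose $a\in H$ with $T(M)a\ne0$. Let $\tau_a\in(M,\tau]$ be the first time at which $T(t)a=0$, with $\tau_a=\infty$ if there is none. Let $m$ be the image of $\nu$ under $t\mapsto T(t)a$. This map is continuous, it is injective and nonzero on $[0,\tau_a)$, and it vanishes on $[\tau_a,\infty)$. By (2.3) and (2.8),
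$$\lim_{r\to\infty}\Big\|\int P(t)\mathcal E_{ra}\,\nu(dt)\Big\|=\|m\|=|\nu|([0,\tau_a))+|\nu([\tau_a,\infty))| .$$
As $M\uparrow\tau$, the right side tends to $|\nu|([0,\tau))+|\nu([\tau,\infty))|$. Since $\|\mathcal E_{ra}\|=1$, this proves the formula. The last assertion is the case $\nu=\delta_t-\delta_s$. ∎

The functions $\mathcal E_{ra}$ are real, so for real $\nu$ the theorem also holds in real $L^1$.

## 4. Eigenvalues

Constants lie in $\ker L$. Contractivity and (2.6) exclude nonzero eigenvalues with $\operatorname{Re}\lambda\ge0$. This proves the first sentence of Theorem C.

Part 3 is also immediate: if $\|T(t_0)\|<1$, then every complete orbit decays exponentially as $t\to+\infty$.

### Proof of Theorem C(1)

Suppose $Lf=\lambda f$ with $f\ne0$ and $\lambda\neq0$. We construct a nonzero complete orbit.

Put $F=\mathcal Ff$, $V=T(1)$ and $F_n=e^{-n\lambda}F$. Invariance of $\mu$ gives $F(0)=0$, and (2.5) gives
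$$F_n(V^*k)=F_{n-1}(k).$$
After multiplying $f$ by a constant, we may fix $k_0\in H$ with $F(k_0)=2$.

By uniform continuity, choose $\varepsilon_n>0$ with $\sum_{n\ge0}\varepsilon_n\le1$ such that
$$|F_n(k)-F_n(l)|\le2^{-n-1}\qquad\text{if }|k|,|l|\le1\text{ and }|k-l|\le\varepsilon_n .$$
For $N\ge0$ consider the convex, weakly compact set
$$C_N=\Big\{\sum_{n=0}^N(V^*)^{N-n}y_n:\ |y_n|\le\varepsilon_n\Big\}.$$

We claim that $|F_N|\le1$ on $C_N$. Given the $y_n$, set $v_{-1}=0$ and $v_n=V^*v_{n-1}+y_n$. All the $v_n$ lie in the unit ball, and
$$|F_n(v_n)-F_{n-1}(v_{n-1})|=|F_n(v_n)-F_n(V^*v_{n-1})|\le2^{-n-1}.$$
Summing over $0\le n\le N$ proves the claim.

On the other hand, $F_N((V^*)^Nk_0)=2$. So $(V^*)^Nk_0\notin C_N$, and by separation there is $x_N\in H$ with
$$\sum_{n=0}^N\varepsilon_n|V^{N-n}x_N|=\sup_{v\in C_N}\langle x_N,v\rangle<\langle V^Nx_N,k_0\rangle=1 .$$
For each fixed $n$, the sequence $(V^{N-n}x_N)_{N\ge n}$ is thus bounded. Along a diagonal subsequence these sequences converge weakly, to limits $h_n$ say. Then $Vh_{n+1}=h_n$ and $\langle h_0,k_0\rangle=1$.

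Define $h(t)=T(t+n)h_n$ for any $n\ge\max(0,-t)$. This is a nonzero complete orbit. ∎

### Proof of Theorem C(2)

Fix $\lambda$ with $c=-\operatorname{Re}\lambda>0$. Choose $K>0$ with $|h(t)|^2\le K/t$ for large $t$, and then $R>0$ with $R^2>4Kc$. Choose a nonzero $\psi\in C_c^\infty((R,\infty))$, and write
$$\psi(\xi)=\int e^{is\xi}\kappa(s)\,ds$$
with $\kappa$ a Schwartz function. Let $a(\cdot)$ be another complete orbit, to be chosen below, and put
$$u(t)=\int_{\mathbb R}\mathcal E_{a(t)+sh(t)}\,\kappa(s)\,ds,\qquad t\in\mathbb R.$$
The map $u:\mathbb R\to L^1$ is bounded and continuous. By (2.3), $P(s)u(t)=u(t+s)$ for $s\ge0$.

*Step 1: decay.* By (2.4), $\|u(t)\|=\|w_{|h(t)|}\|_{L^1(\mathbb R)}$, where $w_\rho$ has Fourier transform
$$\widehat{w_\rho}(\xi)=e^{-\xi^2/2}\psi(\rho\xi).$$
We have $w_0=0$. For $0<\rho\le1$, the function $\widehat{w_\rho}$ is supported in $[R/\rho,\infty)$, so
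$$|\widehat{w_\rho}(\xi)|+|\widehat{w_\rho}{}'(\xi)|\le Ce^{-R^2/(4\rho^2)}(1+|\xi|)e^{-\xi^2/4}.$$
The inequality $\|w\|_{L^1(\mathbb R)}\le C(\|\widehat w\|_{L^2}+\|\widehat w'\|_{L^2})$ now gives
$$\|u(t)\|\le Ce^{-R^2t/(4K)}\qquad\text{for large }t .$$
Hence
$$f=\int_{\mathbb R}e^{-\lambda t}u(t)\,dt$$
converges absolutely in $L^1$ at both ends. It satisfies $P(s)f=e^{\lambda s}f$, that is, $Lf=\lambda f$.

*Step 2: choosing $a$ so that $f\neq0$.* Since $h\ne0$, there is $k\in H$ such that $p(t)=\langle h(t),k\rangle$ satisfies $\psi\circ p\not\equiv0$. The function $p$ is continuous and tends to $0$ at $+\infty$. So
$$m(dt)=e^{-\lambda t}\psi(p(t))\,dt$$
is a nonzero finite measure on $\mathbb R$.

The function $p$ is not periodic, as it is nonzero and tends to $0$. Hence the continuous map
$$\mathbb R\to\mathbb R^{\mathbb Q},\qquad t\mapsto(p(t+s))_{s\in\mathbb Q},$$
is injective. The image of $m$ under this map is therefore nonzero, so one of its finite-dimensional marginals has a nonzero Fourier transform. That is, there are finitely many $s_j\in\mathbb Q$ and $\theta_j\in\mathbb R$ with
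$$\int\exp\Big(i\sum_j\theta_jp(t+s_j)\Big)\,m(dt)\ne0 .$$
For the complete orbit $a(t)=\sum_j\theta_jh(t+s_j)$, the left side is exactly $\mathcal Ff(k)$. Thus $f\ne0$. ∎

### Proof of Corollary D

Real and imaginary parts of complete orbits are complete orbits. So it suffices to find a nonzero complete orbit in $H_{\mathbb C}$ that is $O(1/t)$ at $+\infty$.

In case 1, let $Gz=\beta z$ with $z\neq0$. Then $\operatorname{Re}\beta<0$ by (2.2), and we take $h(t)=e^{\beta t}z$.

In case 3 the semigroup $T$ is bounded analytic, because $P(t)\phi_a=\phi_{T(t)a}$. We treat cases 2 and 3 together, with $\mathcal A=A$ and $\mathcal A=G$ respectively.

Choose $\theta<\pi/2$ larger than the sectoriality angle of $-\mathcal A$, and choose $\alpha$ with $1<\alpha<\pi/(2\theta)$. Let $\Gamma$ be the positively oriented boundary of $\{|\arg(-z)|<\theta\}$. On $\Gamma$ we have $\|(z-\mathcal A)^{-1}\|\le C/|z|$. For $\varepsilon>0$ and all $t\in\mathbb R$, the integral
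$$\Phi_\varepsilon(t)=\frac1{2\pi i}\int_\Gamma z\,e^{tz-\varepsilon(-z)^\alpha}(z-\mathcal A)^{-1}\,dz$$
converges absolutely. By the holomorphic functional calculus,
$$e^{s\mathcal A}\Phi_\varepsilon(t)=\Phi_\varepsilon(t)e^{s\mathcal A}=\Phi_\varepsilon(t+s),\qquad s\ge0.$$
For $t>0$, direct estimation gives $\|\Phi_\varepsilon(t)\|\le C/(\pi t\cos\theta)$. Dominated convergence gives $\Phi_\varepsilon(t)\to\mathcal Ae^{t\mathcal A}$ in norm as $\varepsilon\downarrow0$.

Since $B\neq0$, there is $y=\iota x^*\neq0$. Put $h_\varepsilon(t)=\iota\Phi_\varepsilon(t)^*x^*$ in case 2, and $h_\varepsilon(t)=\Phi_\varepsilon(t)y$ in case 3. These are complete orbits and are $O(1/t)$. For $t>0$ they converge to $\frac d{dt}T(t)y$ as $\varepsilon\downarrow0$. This derivative is not identically zero, by (2.2). So some $h_\varepsilon$ is nonzero. ∎

## 5. Proof of Theorem B

Suppose $\tau<\infty$. The space $L^1$ is the direct sum of the constants and the functions of mean zero. By (2.6), $P$ is nilpotent on the second summand, so its generator has empty spectrum there. Hence $\sigma(L)=\{0\}$.

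Now let $\tau=\infty$. Since $P$ is contractive and $\sigma_{ap}(L)$ is closed, it suffices to prove $\mathbb C_-\subset\sigma_{ap}(L)$. Fix $\lambda$ with $c=-\operatorname{Re}\lambda>0$. Assume, for a contradiction, that for some $\delta>0$
$$\|(\lambda-L)f\|\ge\delta\|f\|,\qquad f\in D(L). \tag{5.1}$$
For $f=\int_0^\ell e^{-\lambda t}P(t)g\,dt$ we have $(\lambda-L)f=g-e^{-\lambda\ell}P(\ell)g$. Therefore
$$\delta\,\Big\|\int_0^\ell e^{-\lambda t}P(t)g\,dt\Big\|\le\|g\|+e^{c\ell}\|P(\ell)g\|,\qquad g\in L^1,\ \ell>0. \tag{5.2}$$
Either $\|T(t)\|=1$ for all $t$, or $T$ is exponentially stable. We treat these cases separately.

### 5.1. The case $\|T(t)\|=1$ for all $t$

For $a,k\in H$ define the wave packet
$$W_{a,k}=e^{-|k|^2/2}\mathcal E_{a+ik}=\mathcal E_a\,e^{i(\phi_k-\langle a,k\rangle)} .$$
Its modulus is $\mathcal E_a$. By (CM), $\|W_{a,k}-W_{a,l}\|\le|k-l|$. By (2.3),
$$P(t)W_{a,k}=e^{-D_k(t)}\,W_{T(t)a,\,T(t)k},\qquad D_k(t)=\tfrac12\big(|k|^2-|T(t)k|^2\big). \tag{5.3}$$
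The next lemma shows that $a$ can be chosen so that an integral of such packets has almost no cancellation.

**Lemma.** *Assume $\|T(t)\|=1$ for all $t$. If $\alpha:[0,\ell]\to\mathbb C$ and $k:[0,\ell]\to H$ are continuous, then*
$$\sup_{a\in H}\Big\|\int_0^\ell\alpha(t)\,W_{T(t)a,\,k(t)}\,dt\Big\|=\int_0^\ell|\alpha(t)|\,dt .$$

*Proof.* Only "$\ge$" needs proof. Fix $0<\varepsilon<1/2$.

*Step 1: an orbit whose velocity is almost orthogonal to every $k(s)$.* The range of $G$ is dense, since it contains $y-T(t)y$, which tends to $y$. So there are unit vectors $b_n\in\operatorname{ran}G$ with $|T(n)b_n|\to1$. They satisfy
$$|b_n-T(n)^*T(n)b_n|^2\le1-|T(n)b_n|^2\to0 .$$
Hence $|\langle b_n,y\rangle|\le o(1)+|T(n)y|\to0$ for each $y\in H$. This convergence is uniform on the compact set $\{T(t)^*k(s):s,t\in[0,\ell]\}$.

Take $n$ large, write $b_n=Ga_0$, and put $\zeta(t)=T(t)a_0$. This is a $C^1$ curve with $\zeta'(t)=T(t)b_n$, and
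$$|\zeta'(t)|\ge\tfrac34,\qquad|\langle\zeta'(t),k(s)\rangle|\le\varepsilon\qquad(s,t\in[0,\ell]).$$
Since $G\zeta(\ell)=\zeta'(\ell)\ne0$, we have $\zeta(\ell)\neq0$. So $\zeta$ is injective on $[0,\ell]$.

*Step 2: freezing the coefficients.* Choose finitely many disjoint closed intervals $I_j\subset[0,\ell]$ that cover $[0,\ell]$ up to measure $\varepsilon$, and points $t_j\in I_j$. Put
$$\alpha_j=\alpha(t_j),\qquad k_j=k(t_j),\qquad d_j=\zeta'(t_j)/|\zeta'(t_j)|.$$
We take the intervals so short that, for $t\in I_j$,
$$|\alpha(t)-\alpha_j|\le\varepsilon,\qquad|k(t)-k_j|\le\varepsilon,\qquad\langle\zeta'(t),d_j\rangle\ge\tfrac12 .$$
Let $g_{j,r}=\int_{I_j}W_{r\zeta(t),k_j}\,dt$. Then for all $r>0$,
$$\Big\|\int_0^\ell\alpha(t)W_{r\zeta(t),k(t)}\,dt-\sum_j\alpha_jg_{j,r}\Big\|\le C\varepsilon,\qquad\sum_j|\alpha_j||I_j|\ge\int_0^\ell|\alpha|\,dt-C\varepsilon, \tag{5.4}$$
where $C$ depends only on $\ell$ and $\sup|\alpha|$.

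*Step 3: one interval.* On $I_j$, the function $\xi(t)=\langle\zeta(t),d_j\rangle$ has derivative at least $1/2$. The function $\langle\zeta(t),k_j\rangle$ has derivative at most $\varepsilon$ in modulus. So there is a $2\varepsilon$-Lipschitz function $\Lambda:\mathbb R\to\mathbb R$ with
$$\langle\zeta(t),k_j\rangle=\Lambda(\xi(t)),\qquad t\in I_j.$$
Test against the unimodular function $v=\exp\big(-i\phi_{k_j}+ir\Lambda(\phi_{d_j}/r)\big)$. By (CM), for $t\in I_j$,
$$\int v\,W_{r\zeta(t),k_j}\,d\mu=\mathbb E\exp\Big(ir\big[\Lambda(\xi(t)+Z_1/r)-\Lambda(\xi(t))\big]\Big).$$
This differs from $1$ by at most $2\varepsilon\,\mathbb E|Z_1|\le2\varepsilon$. Hence
$$\|g_{j,r}\|\ge(1-2\varepsilon)|I_j|. \tag{5.5}$$

*Step 4: different intervals.* The compact sets $\zeta(I_j)$ are disjoint. So there are cylinder functions $\chi_j\ge0$ with $\sum_j\chi_j\le1$ and $\chi_j=1$ on $\zeta(I_j)$. Pointwise,
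$$\Big|\sum_q\alpha_qg_{q,r}\Big|\ge\sum_j\chi_j^{[r]}\Big(|\alpha_jg_{j,r}|-\sum_{q\ne j}|\alpha_qg_{q,r}|\Big)\ge\sum_j\big(2\chi_j^{[r]}-1\big)|\alpha_jg_{j,r}| .$$
By (2.7) and dominated convergence,
$$\int(1-\chi_j^{[r]})|g_{j,r}|\,d\mu\le\int_{I_j}\int(1-\chi_j^{[r]})\,\mathcal E_{r\zeta(t)}\,d\mu\,dt\to0\qquad(r\to\infty).$$
Together with (5.5), this gives
$$\liminf_{r\to\infty}\Big\|\sum_j\alpha_jg_{j,r}\Big\|\ge(1-2\varepsilon)\sum_j|\alpha_j||I_j|.$$
Now use (5.4) with $a=ra_0$, and let $\varepsilon\to0$. ∎

For $k\in H$ put $u(t)=u_k(t)=e^{ct-D_k(t)}$. Insert $g=W_{a,k}$ in (5.2) and take the supremum over $a$. By (5.3) and the lemma, $\delta\int_0^\ell u\le u(0)+u(\ell)$. Since $u_{T(s)k}(t)=u_k(s+t)/u_k(s)$, it follows that
$$\delta\int_{s_1}^{s_2}u(t)\,dt\le u(s_1)+u(s_2),\qquad0\le s_1\le s_2 . \tag{5.6}$$

The function $D_k$ is nondecreasing, so $u(t)\le e^cu(s)$ for $s\le t\le s+1$. With $C_1=e^c\max(1,1/\delta)$ we obtain
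$$u(t)\le C_1\big(u(s_1)+u(s_2)\big),\qquad s_1\le t\le s_2 . \tag{5.7}$$
Indeed, this is clear if $t\le s_1+1$. Otherwise it follows from $u(t)\le e^c\int_{t-1}^tu$ and (5.6).

Put $M=4C_1/\delta$, which does not depend on $k$. Let $s_1$ and $s_2$ minimize $u$ on $[0,M]$ and $[M,2M]$ respectively. By (5.7) and (5.6),
$$u_k(M)\le\frac{C_1}M\int_0^{2M}u_k(t)\,dt\le\frac{1+u_k(2M)}4\qquad\text{for every }k\in H. \tag{5.8}$$

We now find $k$ violating (5.8). Let $V=T(M)$ and $d(k)=D_k(M)\geq 0$. By (2.2),
$$\sum_{n\ge0}d(V^nk)=\tfrac12|k|^2.$$
Fix $\theta\in(0,1)$ so close to $1$ that $e^{cM(1-1/\theta)}>1/3$. If $d(Vk)\le\theta d(k)$ held for all $k$, then summing along orbits would give $|Vk|^2\le\theta|k|^2$. This is impossible, since $\|V\|=1$.

So some $k$ satisfies $d(Vk)>\theta d(k)$. Rescale it so that $d(Vk)=cM$. Then
$$u_k(2M)=u_k(M)\,e^{cM-d(Vk)}=u_k(M),\qquad u_k(M)=e^{cM-d(k)}>\tfrac13 .$$
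This contradicts (5.8).

### 5.2. The exponentially stable case

Let $\|T(t)\|\le Ce^{-\omega t}$ with $\omega>0$. If a nonzero complete orbit exists, then $\lambda$ is an eigenvalue by Theorem C(2), contradicting (5.1). So we may assume that there is none.

Then no $T(p)$ with $p>0$ has a nonzero real eigenvalue. Indeed, if $T(p)y=\rho y$ with $\rho\ne0$ and $y\ne0$, then $\rho^{-n}T(t+np)y$ (with $n$ large) defines a nonzero complete orbit. Consequently,
$$\text{two nonzero vectors }T(s)b,\ T(t)b\text{ with }s\ne t\text{ are never proportional.} \tag{5.9}$$

Fix an integer $N>c/\omega$. Let $M>0$ be arbitrary. Since $\tau=\infty$, there is $b\in H$ with $T(M)b\ne0$. Put
$$g_r=\sum_{j=0}^N(-1)^j\binom Nj\mathcal E_{jrb},\qquad f_r=\int_0^re^{-\lambda t}P(t)g_r\,dt .$$
Clearly $\|g_r\|\le2^N$. By (2.3) and (2.4), $\|P(t)g_r\|$ is the $L^1(\mathbb R)$ norm of an $N$-th finite difference of $\gamma$ with step $r|T(t)b|$. Hence
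$$\|P(t)g_r\|\le\|\gamma^{(N)}\|_{L^1(\mathbb R)}\,\big(r|T(t)b|\big)^N .$$
Since $N\omega>c$, it follows that $e^{cr}\|P(r)g_r\|\to0$. So (5.2) gives
$$\limsup_{r\to\infty}\|f_r\|\le2^N/\delta . \tag{5.10}$$

For a lower bound, write $f_r=\int_H\mathcal E_{ra}\,m_r(da)$. Here
$$m_r=\sum_{j=0}^N(-1)^j\binom Nj\,m_{r,j},$$
and $m_{r,j}$ is the image of the measure $e^{-\lambda t}dt$ on $[0,r]$ under $t\mapsto jT(t)b$.

Consider the compact arc $\Sigma=\{T(t)b:0\le t\le M\}$, which does not contain $0$. Its parametrization is injective. By (5.9), only the term $j=1$ and the times $t\le M$ contribute to the restriction of $m_r$ to $\Sigma$. Therefore
$$|m_r|(\Sigma)=N\int_0^Me^{ct}\,dt\ge NM,\qquad r\ge M. \tag{5.11}$$

Choose $n$ and $\eta>0$ with $|\pi_na|\ge3\eta$ on $\Sigma$. Let $\chi=\chi_0\circ\pi_n$ be a cylinder function with $0\le\chi\le1$, $\chi=1$ on $\Sigma$, and $\chi_0(y)=0$ for $|y|\le2\eta$. Choose $\ell\ge M$ with $N|T(\ell)b|\le\eta$.

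For $r\ge\ell$, the measure $m_r-m_\ell$ is carried by $\{|a|\le\eta\}$ and has total variation at most $2^Nre^{cr}$. Let $\varphi$ be any cylinder function with $|\varphi|\le1$. By the identity in (2.7),
$$\Big|\int_H\int_E(\chi\varphi)^{[r]}\mathcal E_{ra}\,d\mu\;(m_r-m_\ell)(da)\Big|\le2^Nre^{cr}\,\mathbb P(|Z_n|\ge\eta r)\to0 .$$
Applying (2.7) to the fixed measure $m_\ell$, we conclude that
$$\int(\chi\varphi)^{[r]}f_r\,d\mu\to\int\chi\varphi\,dm_\ell .$$
Taking the supremum over $\varphi$ and using (5.11) gives
$$\liminf_{r\to\infty}\|f_r\|\ge\|\chi m_\ell\|\ge NM .$$
Since $M$ is arbitrary and $N$ does not depend on it, this contradicts (5.10). Theorem B is proved. ∎

## 6. Examples and sharpness

Both examples use the following transport model. Let $J=\mathbb R$ or $J=(0,\infty)$. Let $w:J\to(0,\infty)$ be bounded, Lipschitz and nonincreasing, with $w(+\infty)=0$. Let $Y$ be the Hilbert space of real functions $k\in H^1_{\rm loc}(\mathbb R)$ that vanish off $J$ and satisfy
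$$\|k\|_Y^2=\int(k^2+k'^2)\,e^{|x|}\,dx<\infty .$$
Take $E=Y^*$, so that $E^*=Y$, and take $U=L^2(J)$. Define $S$ and $B$ by
$$S^*(t)k=k(\cdot-t),\qquad B^*k=\sqrt{-w'}\,k .$$
Then $S$ is a $C_0$-semigroup, and
$$\langle Q_tk,k\rangle=\int_Jk(x)^2\big(w(x)-w(x+t)\big)\,dx,\qquad0\le t\le\infty .$$

The Sobolev bound $k(x)^2\le Ce^{-|x|}\|k\|_Y^2$ gives $\sum_ny_n(x)^2\le Ce^{-|x|}$ for any orthonormal basis $(y_n)$ of $Y$. So all the $Q_t$ have finite trace, and the standing assumption holds. Here $H=L^2(J,w\,dx)$, the semigroup $T$ is right translation, and $\tau=\infty$.

Theorems A and B give $\|P(t)-P(s)\|=2$ for $t\ne s$, and $\sigma(L)=\overline{\mathbb C_-}$. The space $Y$ contains no exponential functions, even after complexification. Hence $\sigma_p(A^*)=\emptyset$, and [Ko] does not apply.

**Example 1 (a half-plane of spectrum with no nonzero eigenvalue).** Let $J=(0,\infty)$ and $w(x)=e^{-x^2}$. Functions in the range of $T(t)$ vanish on $(0,t)$, so there is no nonzero complete orbit. By Theorems B and C,
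$$\sigma(L)=\overline{\mathbb C_-},\qquad\sigma_p(L)=\{0\}.$$
Thus the eigenvalue assertion of [MPP, NP, Ko] fails in general, even though here $\|T(t)\|=e^{-t^2/2}$.

**Example 2 (the rate $t^{-1/2}$ is optimal).** Let $J=\mathbb R$. Then $h(t)=\mathbf 1_{[t,t+1]}$ is a complete orbit with $|h(t)|^2\le w(t)$. We claim that
$$\sigma_p(L)=\begin{cases}\mathbb C_-\cup\{0\}&\text{if }\sup_{t>0}t\,w(t)<\infty,\\ \{0\}&\text{otherwise.}\end{cases}$$

The first case is Theorem C(2). In the second case, let $Lf=\lambda f$ with $c=-\operatorname{Re}\lambda>0$. Let $k$ be continuous and supported in $[-R,R]$, and put
$$l_t(x)=k(x-t)\,\frac{w(x-t)}{w(x)}.$$
Then $T(t)^*l_t=k$ and $|l_t|^2\le C_k/w(t+R)$. By assumption there is a sequence $t_n\to\infty$ with $|l_{t_n}|^2=o(t_n)$. By (2.5),
$$|\mathcal Ff(k)|=e^{-ct_n}|\mathcal Ff(l_{t_n})|\le\|f\|\exp\big(-ct_n+\tfrac12|l_{t_n}|^2\big)\to0 .$$
Such functions $k$ are dense in $H$, so $f=0$. This proves the claim.

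In particular, Theorem C(2) becomes false if $O(t^{-1/2})$ is weakened to $O(t^{-1/2}\log\log t)$.
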